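\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\FN}{\mathrm{FN}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

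\title{\textbf{Homological TQFTs and a problem of Kerler}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we classify the complex $(2+1)$-dimensional TQFTs on connected surfaces whose mapping class group representations come from algebraic representations of the symplectic groups. We prove that every such theory is a direct sum of irreducible theories $\cV_{k,\lambda}$, indexed by an integer $k\ge 0$ and a dominant weight $\lambda$ of $\Sp(2k,\C)$. Each $\cV_{k,\lambda}$ is a summand of a tensor power of the Frohman--Nicas TQFT, and we determine all tensor products. This solves a problem of Kerler. More generally, a TQFT in which the Torelli groups act through finite groups is a sum of products of the $\cV_{k,\lambda}$ with theories of finite image. Finally, we decompose the gauge-theoretic $\PSU(n)$ theories of coprime degree, and prove Kerler's positivity conjecture for their invariants.
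\end{abstract}

\tableofcontents

\section{Introduction}

A $(2+1)$-dimensional topological quantum field theory (TQFT) contains a projective representation of the mapping class group in every genus. The theory is called \emph{homological} if these representations factor through the groups $\Sp(2g,\Z)$. The Reshetikhin--Turaev theory of a modular fusion category is homological exactly when the category is pointed \cite{MW,CNW}, and then all the images are finite. Gauge theory supplies examples with infinite image. The simplest is the $U(1)$ theory $\FN$ of Frohman and Nicas \cite{FN92}, whose state spaces are the exterior algebras $\bigwedge^*H_1(\Sigma)$ and whose traces compute the Alexander polynomial. Donaldson \cite{Don} used the symplectic actions to express the $SO(3)$ Casson theory and the Seiberg--Witten theory in terms of $\FN$.

Kerler \cite{Ker} decomposed $\FN$ into irreducible theories and began a systematic study of the family which they generate under sums, tensor products and passage to summands. He asked for the irreducible members and the ring structure of this family, whether there are homological theories with algebraic symplectic actions outside it, and where the higher rank $\PSU(n)$ theories fit in; see \cite[Sec.~13]{Ker} and \cite[Ch.~8]{Oht}. He also conjectured \cite[Sec.~1]{Ker} that the $\PSU(n)$ invariants of Frohman and Nicas \cite{FN94} are combinations of characters of irreducible theories with non-negative integer coefficients.

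We answer these questions in Section~\ref{s:main}. In Theorem~\ref{t:split} we show that any complex TQFT in which the Torelli groups act through finite groups has the form
\[
\bigoplus_{k,\lambda}\cV_{k,\lambda}\otimes W_{k,\lambda},
\]
where the $\cV_{k,\lambda}$ are explicit irreducible theories and the $W_{k,\lambda}$ have finite mapping class group images. No monoidal structure, unitarity or semisimplicity is assumed. It follows that theories with algebraic symplectic actions are completely reducible (Theorem~\ref{t:alg}). All their irreducible summands lie in Kerler's family, and their tensor products are given by branching from $\Sp(2k+2l)$ to $\Sp(2k)\times\Sp(2l)$ (Theorem~\ref{t:ring}). In Section~\ref{s:gauge}, we decompose the $\PSU(n)$ theory for every $n$ and every degree coprime to $n$ (Theorem~\ref{t:gauge}), which proves the positivity conjecture for these theories. We do not classify the finite image factors, and we do not treat non-coprime degrees or Kerler's questions in positive characteristic.

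The towers of highest weight modules underlying the $\cV_{k,\lambda}$ appear in Neretin's classification of holomorphic representations of the category of complex Lagrangian relations \cite{Ner}. A TQFT is not given as a representation of that category, and we work directly with cobordisms. The main point is that the torus of $\Sp(2g,\C)$ which rescales one handle, although almost invisible in the mapping class group, induces a grading of the whole theory. The ring structure then follows from skew Howe duality \cite{How}, which was also applied to Rozansky--Witten theory in \cite{Tho}.

\section{Preliminaries}

In this section, we fix notation for cobordisms and symplectic groups. All vector spaces are complex. We write $X\doteq Y$ if $X=cY$ for some $c\in\C^\times$.

\subsection{Connected cobordisms}

Let $\Sigma_g$ be a compact oriented surface of genus $g$ with one boundary component, where $\Sigma_{g+1}$ is the boundary connected sum of $\Sigma_g$ and $\Sigma_1$. The $i$-th handle carries curves $a_i,b_i$ meeting once, and these form a symplectic basis of $H_g=H_1(\Sigma_g,\C)$. The mapping class groups form a chain $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$.

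Let $\Cob$ be the category with objects $\Sigma_g$ whose morphisms are the homeomorphism classes of connected oriented relative cobordisms \cite[Sec.~2]{Ker}. We identify a mapping class with its mapping cylinder. Let $h^+:\Sigma_g\to\Sigma_{g+1}$ attach a 1-handle with belt circle $a_{g+1}$, and let $h^-:\Sigma_{g+1}\to\Sigma_g$ attach a 2-handle along $b_{g+1}$. Let $s\in\Gamma_{g+2}$ be the half twist which exchanges the last two handles. Let $\Gamma^\pm_{g,m}\subseteq\Gamma_{g+m}$ consist of the mapping classes which extend over the compression body $(h^\pm)^m$ by the identity on the rest of its boundary. For example, $s\in\Gamma^+_{g,2}\cap\Gamma^-_{g,2}$. The following relations hold in $\Cob$:
\begin{align}
h^-h^+&=\id, \label{R0}\\
fh^+=h^+f,\quad h^-f&=fh^- &&(f\in\Gamma_g), \label{R1}\\
h^+h^-&=h^-sh^+, \label{R2}\\
f(h^+)^m=(h^+)^m,\quad (h^-)^mf'&=(h^-)^m &&(f\in\Gamma^+_{g,m},\ f'\in\Gamma^-_{g,m}). \label{R3}
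\end{align}
Relation \eqref{R2} says that a 1-handle and a disjoint 2-handle can be attached in either order.

\begin{definition}
A \emph{TQFT} $V$ assigns a finite-dimensional space $V_g$ to each $\Sigma_g$ and a linear map $V(M)$ to each morphism of $\Cob$, so that $V(\id)=\id$ and $V(MM')\doteq V(M)V(M')$. A \emph{TQFT in genus $\ge g_0$} is defined in the same way on the full subcategory of the $\Sigma_g$ with $g\ge g_0$. We put $\iota=V(h^+)$ and $\pi=V(h^-)$, rescaled so that $\pi\iota=\id$.
\end{definition}

In particular, $\iota$ is injective. A theory defined on closed surfaces, possibly with a scalar framing anomaly or half-projective in the sense of \cite{Ker}, gives a TQFT in our sense by capping off the boundary.

\begin{lemma}\label{l:pres}
Suppose that for all $g\ge g_0$ we are given a projective representation of $\Gamma_g$ on $V_g$ and maps $\iota:V_g\to V_{g+1}$, $\pi:V_{g+1}\to V_g$, which satisfy \eqref{R0}--\eqref{R3} up to non-zero scalars. Then they extend to a TQFT in genus $\ge g_0$, and each $V(M)$ is unique up to a scalar. If the representations are linear and the relations hold up to sign, then $V(M)$ is defined up to sign.
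\end{lemma}

\begin{proof}
A Heegaard splitting of $M:\Sigma_g\to\Sigma_{g'}$ gives an expression
\begin{equation}\label{eq:heeg}
M=(h^-)^{N-g'}f\,(h^+)^{N-g},\qquad f\in\Gamma_N,
\end{equation}
and we must put $V(M)\doteq\pi^{N-g'}V(f)\iota^{N-g}$. By the Reidemeister--Singer theorem, two Heegaard splittings of $M$ become isotopic after stabilization (see \cite[Sec.~2]{JTZ} for the relative version). Stabilization replaces $f$ by its image in $\Gamma_{N+1}$, which preserves $V(M)$ by \eqref{R0} and \eqref{R1}. For isotopic splittings, the classes $f$ differ by multiplication by $\Gamma^-_{g',N-g'}$ on the left and $\Gamma^+_{g,N-g}$ on the right, which preserves $V(M)$ by \eqref{R3}. Finally, a product of two words of the form \eqref{eq:heeg} can be brought back to that form by \eqref{R1} and \eqref{R2}, without lowering any intermediate genus. Hence $V$ respects composition.
\end{proof}

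We write $V\cong\bigoplus_iV^{(i)}$ if there are isomorphisms $V_g\cong\bigoplus_iV^{(i)}_g$ which carry $\iota$, $\pi$ and suitable scalar multiples of the $V(f)$ to the direct sums of the corresponding operators. Only finitely many summands are non-zero in each genus. Tensor products of TQFTs are formed genus by genus.

\subsection{Representations of symplectic groups}\label{ss:sp}

Let $G_g=\Sp(H_g)$, so that $G_g\subseteq G_{g+1}$, and let $f_*\in G_g$ be the image of $f\in\Gamma_g$. The image of any finite index subgroup of $\Gamma_g$ is Zariski dense in $G_g$. For $z\in\C^\times$, let $t_i(z)$ send $a_i\mapsto za_i$ and $b_i\mapsto z^{-1}b_i$, and fix the other basis vectors.

Inside $H_{g+m}$, let $A^+$ be spanned by $a_{g+1},\dots,a_{g+m}$ and $A^-$ by $b_{g+1},\dots,b_{g+m}$. Their stabilizers in $G_{g+m}$ are opposite parabolic subgroups $(\GL_m\times G_g)\ltimes U^\pm_{g,m}$, where $\GL_m=\GL(A^+)$. Put $Q^\pm_{g,m}=\SL_m\ltimes U^\pm_{g,m}$.

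\begin{lemma}\label{l:dense}
The image of $\Gamma^\pm_{g,m}$ lies in $\GL_m(\Z)\ltimes U^\pm_{g,m}$. The Zariski closure of the image of any finite index subgroup of $\Gamma^\pm_{g,m}$ contains $Q^\pm_{g,m}$.
\end{lemma}

\begin{proof}
By symmetry we consider only the sign $+$. The first homology of the compression body is $H_{g+m}/A^+$. Thus an element of $\Gamma^+_{g,m}$ preserves $A^+$ and fixes $H_g$ modulo $A^+$, which is the first assertion.

The group $\Gamma^+_{g,m}$ contains the Dehn twists about $a_{g+1},\dots,a_{g+m}$ and the slides of the feet of the 1-handles. Modulo $U^+_{g,m}$, slides of one handle over another give the elementary matrices of $\SL_m(\Z)$. The conjugates of the twists generate a dense subgroup of $\mathrm{Sym}^2A^+\subseteq U^+_{g,m}$. Slides along loops in $\Sigma_g$ generate a dense subgroup of $U^+_{g,m}/\mathrm{Sym}^2A^+\cong H_g\otimes A^+$. Hence the closure of the image contains $Q^+_{g,m}$. As $Q^+_{g,m}$ is connected, the same holds for finite index subgroups.
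\end{proof}

For $\mu=(\mu_1\ge\dots\ge\mu_g\ge0)$, let $L_\mu$ be the irreducible $G_g$-module of highest weight $\mu$, and let $\mathrm{sp}_\mu(x_1,\dots,x_g)$ be its character. We use the following standard facts. The largest weight of $t_g$ on $L_\mu$ is $\mu_1$. The corresponding weight space is the space of $U^+_{g-1,1}$-invariants, maps isomorphically onto the $U^-_{g-1,1}$-coinvariants, and is isomorphic to $L_{(\mu_2,\dots,\mu_g)}$ as a $G_{g-1}$-module.

A \emph{type} is a pair $(k,\lambda)$, where $k\ge0$ and $\lambda$ is a partition with at most $k$ parts. Let $\lambda'$ be the conjugate partition. For $g\ge\lambda_1$, put
\[
\lambda^{k,g}=(k-\lambda'_g,\dots,k-\lambda'_1).
\]
For fixed $k$ and $g$, each dominant weight $\mu$ of $G_g$ with $\mu_1\le k$ arises from exactly one $\lambda$. Moreover, $\lambda^{k,g+1}=(k,\lambda^{k,g})$ for $g\ge\lambda_1$, while the first entry of $\lambda^{k,g+1}$ is less than $k$ if $g+1=\lambda_1$. Skew Howe duality \cite[Thm.~3.8.9.3]{How} gives the identity
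\begin{equation}\label{eq:howe}
\prod_{i=1}^g\prod_{j=1}^k(x_i+x_i^{-1}+y_j+y_j^{-1})=\sum_{\lambda_1\le g}\mathrm{sp}_{\lambda^{k,g}}(x_1,\dots,x_g)\,\mathrm{sp}_\lambda(y_1,\dots,y_k).
\end{equation}

\subsection{The Torelli group}

The Torelli group $\mathcal T_g$ is the kernel of the surjection $\Gamma_g\to\Sp(2g,\Z)$.

\begin{definition}
A TQFT $V$ is \emph{Torelli finite} (resp.\ \emph{homological}) if the image of $\mathcal T_g$ in $\PGL(V_g)$ is finite (resp.\ trivial) for all $g$. It has \emph{finite image} if the image of $\Gamma_g$ is finite for all $g$. It is \emph{algebraic} if there are rational representations $r$ of $G_g$ on $V_g$ with $V(f)\doteq r(f_*)$ for all $f\in\Gamma_g$.
\end{definition}

\begin{remark}
A genus one bounding pair map in $\Gamma_3$ normally generates $\mathcal T_g$ for all $g\ge3$ \cite{Joh}. Since $\iota$ is injective, $V$ is homological if and only if this one element acts as a scalar on $V_g$ for all $g\ge 3$.
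\end{remark}

\begin{example}\label{ex:FN}
The Frohman--Nicas theory has $\FN_g=\bigwedge^*H_g$ and $\iota(\alpha)=\alpha\wedge a_{g+1}$. The map $\pi$ inverts $\iota$ on the weight $1$ space of $t_{g+1}$ and kills the other weight spaces \cite[Sec.~3]{Ker}. This theory is algebraic.
\end{example}

We need superrigidity in the following form \cite[Sec.~16]{BMS}, \cite[Ch.~VIII, Thm.~B]{Mar}: if $g\ge2$, then every finite-dimensional complex representation of a finite index subgroup of $\Sp(2g,\Z)$ agrees with a rational representation of $G_g$ on a smaller finite index subgroup.

\section{Classification of homological TQFTs}\label{s:main}

In this section, we construct the irreducible theories, split them off from an arbitrary Torelli finite TQFT, and compute their products and characters.

\subsection{The irreducible theories}

Let $(k,\lambda)$ be a type. Put $(\cV_{k,\lambda})_g=L_{\lambda^{k,g}}$ for $g\ge\lambda_1$, and $(\cV_{k,\lambda})_g=0$ otherwise. Write $r$ for the action of $G_g$. By Section~\ref{ss:sp}, for every $g$ we can choose a $G_g$-linear isomorphism $\iota$ from $(\cV_{k,\lambda})_g$ onto the weight $k$ space of $t_{g+1}$ in $(\cV_{k,\lambda})_{g+1}$. Let $\pi$ be $\iota^{-1}$ on this weight space and zero on the others.

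\begin{prop}\label{p:model}
These data define irreducible and pairwise non-isomorphic algebraic TQFTs $\cV_{k,\lambda}$. For $u^\pm\in U^\pm_{g,m}$, $\ell\in\GL_m$ and $\gamma\in G_g$, we have
\begin{equation}\label{eq:cell}
\pi^m\,r(u^-\ell\gamma u^+)\,\iota^m=\det(\ell)^k\,r(\gamma).
\end{equation}
A direct sum of such theories, finite in each genus, is a TQFT if all the $k$ have the same parity.
\end{prop}

\begin{proof}
The image $E$ of $\iota^m$ is the subspace on which $t_{g+1},\dots,t_{g+m}$ all have weight $k$, and $\pi^m$ is the projection to $E$ along the other weight spaces. No weight of any $t_i$ exceeds $k$. So $E$ is the eigenspace of the center of $\GL_m$ with the largest possible weight $mk$. The Lie algebra of $U^+_{g,m}$ raises this central weight and that of $U^-_{g,m}$ lowers it. Hence $r(u^+)\iota^m=\iota^m$ and $\pi^mr(u^-)=\pi^m$. The group $\GL_m$ preserves $E$ and has only the weight $(k,\dots,k)$ there, so it acts by $\det^k$. This proves \eqref{eq:cell}. By Lemma~\ref{l:dense}, it also proves \eqref{R3}, with a sign $\epsilon^k$ where $\epsilon=\pm1$ depends only on the mapping class.

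Relations \eqref{R0} and \eqref{R1} are clear. For \eqref{R2}, let $v$ have weight $j$ for $t_{g+1}$. Then $r(s_*)\iota v$ has weights $(k,j)$ for $(t_{g+1},t_{g+2})$, so $\pi$ kills it unless $j=k$. If $j=k$, then $r(s_*)\iota v=(-1)^k\iota v$, since $s_*\in\GL_2$ has determinant $-1$. Thus $\pi r(s_*)\iota=(-1)^k\iota\pi$.

All signs depend only on the parity of $k$, so Lemma~\ref{l:pres} applies to $\cV_{k,\lambda}$ and to the stated direct sums. The non-zero state spaces of $\cV_{k,\lambda}$ are irreducible $\Gamma_g$-modules joined by non-zero maps $\iota$ and $\pi$, so the theory is irreducible. Its type can be read from $\lambda^{k,g}$ for large $g$.
\end{proof}

\subsection{The splitting theorem}

Throughout this subsection, $V$ is a Torelli finite TQFT. We will repeatedly use the following observation. The groups $G_g$ and $Q^\pm_{g,m}$ are generated by unipotent elements. Hence, if one of them preserves a line in a rational representation, then it fixes that line pointwise.

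\begin{lemma}\label{l:r}
There are rational representations $r$ of $G_g$ on $V_g$ with the following properties.
\begin{enumerate}
\item[\rm(a)] The operators $\kappa(f)=r(f_*)^{-1}V(f)$ commute with $r(G_g)$, and form a projective representation of $\Gamma_g$ with finite image.
\item[\rm(b)] The maps $\iota:V_g\to V_{g+1}$ and $\pi:V_{g+1}\to V_g$ are $G_g$-linear.
\item[\rm(c)] $r(q)\iota^m=\iota^m$ for $q\in Q^+_{g,m}$, and $\pi^mr(q)=\pi^m$ for $q\in Q^-_{g,m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find $r$ and a finite index normal subgroup $\Lambda_g\subseteq\Gamma_g$ such that $V(f)\doteq r(f_*)$ for $f\in\Lambda_g$. Let $g\ge2$. The image of $\Gamma_g$ in $\PGL(V_g)$ is a finitely generated linear group, so it is residually finite. It therefore has a finite index subgroup which meets the finite image of $\mathcal T_g$ trivially. On the preimage of this subgroup, the projective representation factors through a finite index subgroup of $\Sp(2g,\Z)$. Apply superrigidity to $\PGL(V_g)\subseteq\GL(\End V_g)$. We obtain an algebraic homomorphism $G_g\to\PGL(V_g)$, and it lifts to a representation $r$ because $G_g$ is simply connected. For $g<2$, the subspace $\iota^{2-g}V_g\subseteq V_2$ is stable under $\Gamma_g\cap\Lambda_2$, hence under $G_g$, and we define $r$ by restriction.

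For $f\in\Gamma_g$ and $f'\in\Lambda_g$ we have $V(f)r(f'_*)V(f)^{-1}\doteq r(f_*f'_*f_*^{-1})$. So the line spanned by $\kappa(f)$ is stable under conjugation by a Zariski dense subgroup of $G_g$, and $\kappa(f)$ commutes with $r(G_g)$. It follows that $\kappa$ is a projective representation, and it is trivial on $\Lambda_g$. This proves (a).

By \eqref{R1}, the group $\Lambda_g\cap\Lambda_{g+1}$, acting through $r$, preserves the spans of $\iota$ and $\pi$ in the corresponding Hom-spaces. This gives (b). In the same way, (c) follows from \eqref{R3} and Lemma~\ref{l:dense}, applied to $\Gamma^\pm_{g,m}\cap\Lambda_{g+m}$.
\end{proof}

For $z\in\C^\times$, define
\[
K_g(z)=\pi\,r(t_{g+1}(z))\,\iota\ \in\End(V_g).
\]

\begin{lemma}\label{l:K}
Each $K_g$ is a rational representation of $\C^\times$ which commutes with $r(G_g)$ and with $V(\Gamma_g)$. Moreover,
\begin{equation}\label{eq:K}
\iota K_g(z)=r(t_{g+1}(z))\,\iota=K_{g+1}(z)\,\iota,\qquad
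K_g(z)\,\pi=\pi\,r(t_{g+1}(z))=\pi K_{g+1}(z).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $V_g\neq0$. Write $t$ and $t'$ for the actions of $t_{g+1}(z)$ and $t_{g+2}(z)$, and put $S=V(s)$. The element $t_{g+1}(z)t_{g+2}(z)^{-1}$ lies in $\SL_2\subseteq Q^\pm_{g,2}$. So Lemma~\ref{l:r}(c) gives $t\iota^2=t'\iota^2$ and $\pi^2t=\pi^2t'$. Using Lemma~\ref{l:r}(b), we find
\[
K_{g+1}(z)\iota=\pi t'\iota^2=\pi t\iota^2=t\iota,\qquad
\pi K_{g+1}(z)=\pi^2t'\iota=\pi^2t\iota=\pi t.
\]
By Lemma~\ref{l:r}(a), $St=t'S$ and $tS=St'$. By \eqref{R2} and \eqref{R3}, we have $\iota\pi\doteq\pi S\iota$, $S\iota^2\doteq\iota^2$ and $\pi^2S\doteq\pi^2$. Therefore
\begin{align*}
\iota K_g(z)&=\iota\pi t\iota\doteq\pi St\iota^2=\pi t'S\iota^2\doteq\pi t'\iota^2=K_{g+1}(z)\iota,\\
K_g(z)\pi&=\pi t\iota\pi\doteq\pi^2tS\iota=\pi^2St'\iota\doteq\pi^2t'\iota=\pi K_{g+1}(z).
\end{align*}
The total scalar in each line is independent of $z$, and setting $z=1$ shows that it is $1$. This proves \eqref{eq:K}.

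Since $\iota$ is injective, the first equality in \eqref{eq:K} shows that $K_g$ is a rational representation commuting with $r(G_g)$. For $f\in\Gamma_g$, the operator $V(f)$ on $V_{g+1}$ commutes with $t$ by Lemma~\ref{l:r}(a). Its restriction to $\iota V_g$ is a non-zero multiple of the operator $V(f)$ on $V_g$. Hence the latter commutes with $K_g(z)$.
\end{proof}

Thus $V$ is the direct sum of the subtheories $V^{[k]}$, $k\in\Z$, on which $K_g(z)=z^k$. We say that $V$ has \emph{level} $k$ if $V=V^{[k]}$. For example, $\cV_{k,\lambda}$ has level $k$ and $\FN$ has level $1$. Levels add under tensor products.

\begin{thm}\label{t:split}
Let $V$ be a Torelli finite TQFT. Then
\[
V\cong\bigoplus_{(k,\lambda)}\cV_{k,\lambda}\otimes W_{k,\lambda},
\]
where the sum runs over all types and $W_{k,\lambda}$ is a TQFT in genus $\ge\lambda_1$ with finite image. The terms with a given $k$ make up $V^{[k]}$.
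\end{thm}

\begin{proof}
By Lemma~\ref{l:K}, we may assume that $V$ has level $k\in\Z$. Write $V_g=\bigoplus_\mu L_\mu\otimes M_g(\mu)$ as a $G_g$-module. By Lemma~\ref{l:r}(c) and \eqref{eq:K}, the image of $\iota$ consists of $U^+_{g,1}$-invariant vectors of weight $k$ for $t_{g+1}$. By Section~\ref{ss:sp}, the space of all such vectors is
\begin{equation}\label{eq:top}
\bigoplus_{\mu\,:\,(k,\mu)\text{ dominant}}L_\mu\otimes M_{g+1}((k,\mu)).
\end{equation}
Since $\iota$ is injective and $G_g$-linear, $M_g(\mu)\ne0$ forces $(k,\mu)$ to be dominant. In other words, $k\ge0$ and $\mu=\lambda^{k,g}$ for a unique $\lambda$. Put $W_g^\lambda=M_g(\lambda^{k,g})$ for $g\ge\lambda_1$, so that
\[
V_g=\bigoplus_{\lambda_1\le g}(\cV_{k,\lambda})_g\otimes W^\lambda_g.
\]
By Schur's lemma and \eqref{eq:top}, $\iota=\bigoplus\iota_{k,\lambda}\otimes\iota^\lambda$. Here $\iota_{k,\lambda}$ is the handle map of $\cV_{k,\lambda}$ and $\iota^\lambda:W^\lambda_g\to W^\lambda_{g+1}$ is linear.

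The map $\pi$ factors through the $U^-_{g,1}$-coinvariants and kills all weights of $t_{g+1}$ other than $k$. So it factors through the projection to \eqref{eq:top}. Hence it vanishes on the summands with $\lambda_1=g+1$, and has the form $\pi_{k,\lambda}\otimes\pi^\lambda$ on the others. Finally, Lemma~\ref{l:r}(a) gives $V(f)=\bigoplus r(f_*)\otimes\kappa^\lambda(f)$, where each $\kappa^\lambda$ is a projective representation with finite image.

Consider one of the relations \eqref{R0}--\eqref{R3} in which all genera are at least $\lambda_1$. On the summand $\lambda$, it reads $X\otimes X^\lambda\doteq Y\otimes Y^\lambda$, where $X=\pm Y$ by Proposition~\ref{p:model}. Moreover $X\neq0$, because $\iota_{k,\lambda}$ is injective, $\pi_{k,\lambda}$ is surjective, and the state spaces of $\cV_{k,\lambda}$ involved are non-zero. Therefore $X^\lambda\doteq Y^\lambda$. By Lemma~\ref{l:pres}, the data $(W^\lambda_g,\kappa^\lambda,\iota^\lambda,\pi^\lambda)$ define the required TQFT $W_{k,\lambda}$.
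\end{proof}

If $T$ is a non-separating Dehn twist, then $r(T_*)$ is unipotent and commutes with $\kappa(T)$, which has finite projective order. So $\kappa(T)$ is the semisimple part of $V(T)$.

\begin{remark}
Suppose that $V$ is homological and $g\ge2$, and let $N$ be the projective order of $\kappa(T)$ on $V_g$. The principal congruence subgroup of level $N$ is the normal closure of $T_*^N$ \cite[Satz~10]{Men}. Hence, by the argument used for Reshetikhin--Turaev theories in \cite{CNW}, the genus $g$ representations of all the $W_{k,\lambda}$ factor through $\Sp(2g,\Z/N\Z)$.
\end{remark}

\begin{thm}\label{t:alg}
Let $V$ be a TQFT. The following statements are equivalent:
\begin{enumerate}
\item[\rm(a)] $V$ is algebraic;
\item[\rm(b)] $V$ is Torelli finite, and non-separating Dehn twists act by scalar multiples of unipotent operators;
\item[\rm(c)] $V\cong\bigoplus\cV_{k,\lambda}^{\oplus m_{k,\lambda}}$, where all the $k$ which occur have the same parity.
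\end{enumerate}
In particular, the $\cV_{k,\lambda}$ are exactly the irreducible algebraic TQFTs. If $V$ is algebraic of level $k$, then $m_{k,\lambda}$ is the multiplicity of $L_{\lambda^{k,g}}$ in $V_g$ for every $g\ge\lambda_1$. Thus an algebraic TQFT of a given level is determined by its state spaces as symplectic modules.
\end{thm}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b).

(b) $\Rightarrow$ (c) The operator $\kappa(T)$ is a scalar for every non-separating twist $T$, and these twists generate $\Gamma_g$. So after rescaling, $V(f)=r(f_*)$, and the mapping class groups act trivially in each $W_{k,\lambda}$. For this theory, \eqref{R2} becomes $\iota^\lambda\pi^\lambda\doteq\id$. Hence $\iota^\lambda$ is an isomorphism with inverse $\pi^\lambda$, and $\cV_{k,\lambda}\otimes W_{k,\lambda}$ is a sum of $\dim W^\lambda_g$ copies of $\cV_{k,\lambda}$.

The half rotation of the last handle lies in $\Gamma^+_{g,1}$ and acts on homology as $t_{g+1}(-1)$. By \eqref{R3} and \eqref{eq:K}, $K_g(-1)$ is a scalar for every $g$. So all the $k$ have the same parity. The statement on multiplicities follows from the definition of $W^\lambda_g$.
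\end{proof}

\subsection{Tensor products and characters}

For a type $(k,\lambda)$, let $E^k_\lambda$ be the irreducible $\Sp(2k,\C)$-module of highest weight $\lambda$.

\begin{thm}\label{t:ring}
For all $k\ge0$, we have
\[
\FN^{\otimes k}\cong\bigoplus_\lambda\cV_{k,\lambda}^{\oplus\dim E^k_\lambda}.
\]
In particular, every irreducible algebraic TQFT is a summand of a tensor power of $\FN$. Moreover,
\[
\cV_{k,\lambda}\otimes\cV_{l,\mu}\cong\bigoplus_\nu\cV_{k+l,\nu}^{\oplus c^\nu_{\lambda\mu}},\qquad
c^\nu_{\lambda\mu}=\dim\Hom_{\Sp(2k)\times\Sp(2l)}\bigl(E^k_\lambda\otimes E^l_\mu,\ E^{k+l}_\nu\bigr).
\]
\end{thm}

\begin{proof}
The theories on the left are algebraic, of levels $k$ and $k+l$. By Theorem~\ref{t:alg}, it suffices to compare characters of $G_g$. Setting all $y_j=1$ in \eqref{eq:howe} gives the character of $(\bigwedge^*H_g)^{\otimes k}$, and hence the first formula. The left side of \eqref{eq:howe} in $k+l$ variables $y_j$ is the product of the left sides in the first $k$ and the last $l$ variables. Comparing the coefficients of $\mathrm{sp}_\lambda(y_1,\dots,y_k)\,\mathrm{sp}_\mu(y_{k+1},\dots,y_{k+l})$ gives the second formula.
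\end{proof}

\begin{example}
The theory $\cV_{1,(j-1)}$ is Kerler's Lefschetz component $\cV^{(j)}$ of $\FN$. The irreducible $\Sp(4)$-modules with an $\Sp(2)\times\Sp(2)$-fixed vector are the $E^2_{(m,m)}$, and in each case the fixed space is a line. Hence $\cV^{(1)}\otimes\cV^{(1)}\cong\bigoplus_{m\ge0}\cV_{2,(m,m)}$.
\end{example}

Let $M:\Sigma_g\to\Sigma_g$ be a cobordism. Fix an expression $M=(h^-)^mf(h^+)^m$, which fixes all signs, and define the \emph{irreducible characters}
\[
\Delta_{k,\lambda}(M)=\tr\bigl(\pi^m\,r(f_*)\,\iota^m\ \big|\ (\cV_{k,\lambda})_g\bigr).
\]
Put
\[
A_M(y)=\sum_{j\ge0}\Delta_{1,(j)}(M)\,\mathrm{sp}_{(j)}(y)=\sum_{i\in\Z}c_iy^i.
\]
Up to sign, $A_M(-y)$ is the symmetrized Alexander polynomial of the closed manifold obtained by capping $M$ and gluing its two ends, with respect to the class dual to the surface \cite{FN92}, \cite[Thm.~4]{Ker}.

\begin{prop}\label{p:char}
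Let $\rho_i=k+1-i$. For every type $(k,\lambda)$, we have
\[
\Delta_{k,\lambda}(M)=\det\bigl(c_{\lambda_i+\rho_i-\rho_j}-c_{\lambda_i+\rho_i+\rho_j}\bigr)_{1\le i,j\le k}.
\]
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{eq:gen}
\sum_\lambda\Delta_{k,\lambda}(M)\,\mathrm{sp}_\lambda(y_1,\dots,y_k)=A_M(y_1)\cdots A_M(y_k).
\end{equation}
Both sides make sense, as regular functions, when $f_*$ is replaced by an arbitrary element of $G_{g+m}$. So it suffices to check the claim on the dense set of elements $u^-\ell\gamma u^+$. By \eqref{eq:cell} and \eqref{eq:howe}, both sides then equal $\det(\ell)^k$ times the left side of \eqref{eq:howe}, where the $x_i^{\pm1}$ are the eigenvalues of $\gamma$.

Now multiply \eqref{eq:gen} by the Weyl denominator $\det(y_i^{\rho_j}-y_i^{-\rho_j})$ and take the coefficient of $\prod_iy_i^{\lambda_i+\rho_i}$. By the Weyl character formula, the left side gives $\Delta_{k,\lambda}(M)$. The right side gives the stated determinant.
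\end{proof}

\section{The $\PSU(n)$ theories and Kerler's conjecture}\label{s:gauge}

In this section, we fix coprime integers $n\ge2$ and $d$. Choose free generators $\alpha_i,\beta_i$ of $\pi_1(\Sigma_g)$, freely homotopic to $a_i,b_i$, so that the boundary is $\prod_i[\alpha_i,\beta_i]$. Let
\[
R_g=\Bigl\{(A_1,B_1,\dots,A_g,B_g)\in\SU(n)^{2g}\ \Big|\ \prod_i[A_i,B_i]=e^{2\pi\sqrt{-1}\,d/n}\Bigr\},\qquad N_g=R_g/\PSU(n).
\]
We recall some facts from \cite{AB}. Every point of $R_g$ is an irreducible representation and a regular point of the product of commutators. The space $N_0$ is empty. For $g\ge1$, $N_g$ is a closed connected oriented manifold of dimension $(2g-2)(n^2-1)$, on which $\Gamma_g$ acts preserving the orientation. The ring $\cC_g=H^*(N_g,\C)$ is generated by the K\"unneth components of the characteristic classes of the universal $\PSU(n)$-bundle \cite[Sec.~9]{AB}. The even generators are fixed by $\Gamma_g$, and the odd ones span quotients of $H_g$. Thus $\Gamma_g$ acts on $\cC_g$ through a rational representation $r$ of $G_g$.

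The handle maps come from the correspondences used by Donaldson \cite{Don} for $n=2$, and by Wehrheim and Woodward \cite{WW} in general. Let $Y^+=\{A_{g+1}=1\}$ and $Y^-=\{B_{g+1}=1\}$, with inclusions $j^\pm:Y^\pm\to N_{g+1}$. Forgetting the last pair defines fiber bundles $p^\pm:Y^\pm\to N_g$ with fiber $\SU(n)$. Put
\[
\iota=(j^+)_!\,(p^+)^*,\qquad\pi=(p^-)_!\,(j^-)^*.
\]
Gysin maps are normalized by $u_!(u^*x\cup y)=x\cup u_!y$, so that the signs below do not depend on cohomological degree.

\begin{lemma}\label{l:gauge}
For suitable orientations of $Y^\pm$, these data define an algebraic TQFT $\cC$ of level $n-1$, in which $\cC(M)$ is defined up to sign.
\end{lemma}

\begin{proof}
If two closed oriented correspondences meet transversely and their fiber product is connected, then the composite of the induced maps is, up to sign, the map induced by the fiber product. At a point of $R_{g+m}$ where the last $m$ commutators are trivial, the first $g$ pairs lie in $R_g$. So the last $2m$ coordinates define a submersion $R_{g+m}\to\SU(n)^{2m}$ at that point. This gives transversality in all the compositions below. The fiber products are bundles over $N_g$ whose fibers are powers of $\SU(n)$, so they are connected or empty.

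The composite $\pi\iota$ is given by $\{A_{g+1}=B_{g+1}=1\}\cong N_g$, and we orient $Y^-$ so that it is the identity. Relation \eqref{R1} holds because $j^\pm$ and $p^\pm$ are $\Gamma_g$-equivariant. The maps $\iota^m$ and $\pi^m$ are given by the spaces of representations which extend over the compression bodies, with their two restriction maps. This proves \eqref{R3}. Both sides of \eqref{R2} are given by the space of conjugacy classes of triples $(\sigma,A,B)\in R_g\times\SU(n)^2$, with source $(\sigma,A,1)$ and target $(\sigma,1,B)$. By Lemma~\ref{l:pres}, we obtain a TQFT.

It remains to compute the level. Write $x\in\cC_g$ as a polynomial in the K\"unneth generators, and let $\tilde x\in\cC_{g+1}$ be given by the same polynomial. Over $Y^\pm$, the universal bundle extends across the compression body, so $(j^\pm)^*\tilde x=(p^\pm)^*x$. A word $w$ in $\alpha_{g+1},\beta_{g+1}$ defines a section of the bundle of groups $R_{g+1}\times_{\PSU(n)}\SU(n)\to N_{g+1}$. If $\theta$ is the Poincar\'e dual of the identity section, then
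\[
\iota x=\pm\,\tilde x\cup\alpha_{g+1}^*\theta.
\]
Choose $f$ supported on the last handle with $f_*a_{g+1}=2a_{g+1}+b_{g+1}$, and put $w=f(\alpha_{g+1})$. Since $f$ fixes $\tilde x$, we have $r(f_*)\iota x=\pm\,\tilde x\cup w^*\theta$. On a fiber of $p^-$, the section $w$ is the squaring map of $\SU(n)$, which has degree $2^{n-1}$. Integration along the fiber gives
\[
\pi\,r(f_*)\,\iota=\pm\,2^{n-1}\,\id.
\]
On the other hand, $f_*=u^-t_{g+1}(2)u^+$ with $u^\pm\in U^\pm_{g,1}$, so the left side is $K_g(2)$ by Lemma~\ref{l:r}(c). Hence the level is $n-1$.
\end{proof}

The map $\iota$ raises degrees by $n^2-1$, and $\pi$ lowers them by the same amount. So $\cC$ is the direct sum of the subtheories $\cC^j$, $j\in\Z$, with state spaces $\cC^j_g=H^{j+(g-1)(n^2-1)}(N_g,\C)$.

\begin{thm}\label{t:gauge}
Let $\lambda$ be a partition with at most $n-1$ parts. The multiplicity $m^j_\lambda$ of $L_{\lambda^{n-1,g}}$ in $H^{j+(g-1)(n^2-1)}(N_g,\C)$ is independent of $g\ge\lambda_1$, and
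\[
\cC^j\cong\bigoplus_\lambda\cV_{n-1,\lambda}^{\oplus m^j_\lambda}.
\]
Consequently, for every cobordism $M:\Sigma_g\to\Sigma_g$,
\begin{equation}\label{eq:pos}
\sum_jq^j\tr\cC^j(M)=\pm\sum_\lambda m_\lambda(q)\,\Delta_{n-1,\lambda}(M),\qquad m_\lambda(q)=\sum_jm^j_\lambda q^j\in\Z_{\ge0}[q,q^{-1}].
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{l:gauge}, each $\cC^j$ is algebraic of level $n-1$, so Theorem~\ref{t:alg} applies. The resulting isomorphism intertwines $r$, $\iota$ and $\pi$. Since $\cC(M)=\pm\pi^mr(f_*)\iota^m$ with one sign for all $j$, we obtain \eqref{eq:pos}.
\end{proof}

If $M$ is the mapping cylinder of the monodromy of a fibered knot, then the left side of \eqref{eq:pos} is the normalized Lefschetz polynomial from which the $\PSU(n)$ invariant is obtained \cite{Fro,FN94,BN}. Thus \eqref{eq:pos} proves Kerler's conjecture in coprime degree, and does so in each cohomological degree separately.

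\begin{remark}
(i) The element $-1\in G_g$ acts by $(-1)^i$ on $H^i(N_g,\C)$, and by $(-1)^{(n-1)g-|\lambda|}$ on $L_{\lambda^{n-1,g}}$. Hence replacing the trace by the Lefschetz number multiplies the term of $\lambda$ by $(-1)^{|\lambda|}$, up to an overall sign. For $n=2$, formula \eqref{eq:pos} at $q=1$ is the expansion $\sum_j\binom{j+1}{3}\Delta_{1,(j-1)}$ of Donaldson's invariant in \cite[Thm.~4]{Ker}, on which the conjecture was modeled.

(ii) Theorem~\ref{t:gauge} and Proposition~\ref{p:char} express the traces of $\cC(M)$ as homogeneous polynomials of degree $n-1$ in the coefficients of the Alexander polynomial, with no assumption that $M$ is a mapping cylinder. For fibered knots, formulas of this kind were found in \cite{Fro,BN}. For example, $N_1$ is a point, so in genus one only $\lambda=(1,\dots,1)$ contributes, and $\cC(M)=\pm c_1^{\,n-1}$.
\end{remark}

\begingroup
\small
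\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott. The Yang--Mills equations over Riemann surfaces. \emph{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983), 523--615.

\bibitem{BMS} H.~Bass, J.~Milnor and J.-P. Serre. Solution of the congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$. \emph{Publ. Math. IH\'ES} 33 (1967), 59--137.

\bibitem{BN} H.~U. Boden and A.~Nicas. Universal formulae for $SU(n)$ Casson invariants of knots. \emph{Trans. Amer. Math. Soc.} 352 (2000), 3149--3187.

\bibitem{CNW} L.~Chang, S.-H. Ng and Y.~Wang. Modular fusion categories with trivial Torelli group actions. arXiv preprint, 2026.

\bibitem{Don} S.~K. Donaldson. Topological field theories and formulae of Casson and Meng--Taubes. \emph{Geom. Topol. Monogr.} 2 (1999), 87--102.

\bibitem{Fro} C.~Frohman. Unitary representations of knot groups. \emph{Topology} 32 (1993), 121--144.

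\bibitem{FN92} C.~Frohman and A.~Nicas. The Alexander polynomial via topological quantum field theory. In \emph{Differential Geometry, Global Analysis, and Topology}, CMS Conf. Proc. 12, 27--40.

\bibitem{FN94} C.~Frohman and A.~Nicas. An intersection homology invariant for knots in a rational homology 3-sphere. \emph{Topology} 33 (1994), 123--158.

\bibitem{How} R.~Howe. Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond. \emph{Israel Math. Conf. Proc.} 8 (1995), 1--182.

\bibitem{Joh} D.~Johnson. Homeomorphisms of a surface which act trivially on homology. \emph{Proc. Amer. Math. Soc.} 75 (1979), 119--125.

\bibitem{JTZ} A.~Juh\'asz, D.~Thurston and I.~Zemke. Naturality and mapping class groups in Heegaard Floer homology. \emph{Mem. Amer. Math. Soc.} 273 (2021).

\bibitem{Ker} T.~Kerler. Homology TQFT's and the Alexander--Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory. \emph{Canad. J. Math.} 55 (2003), 766--821. arXiv:math/0008204 (numbering follows the arXiv version).

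\bibitem{Mar} G.~A. Margulis. \emph{Discrete Subgroups of Semisimple Lie Groups}. Springer, 1991.

\bibitem{Men} J.~Mennicke. Zur Theorie der Siegelschen Modulgruppe. \emph{Math. Ann.} 159 (1965), 115--129.

\bibitem{MW} L.~M\"uller and L.~Woike. The Dehn twist action for quantum representations of mapping class groups. arXiv:2311.16020.

\bibitem{Ner} Yu.~A. Neretin. \emph{Categories of Symmetries and Infinite-Dimensional Groups}. Oxford University Press, 1996.

\bibitem{Oht} T.~Ohtsuki (ed.). Problems on invariants of knots and 3-manifolds. \emph{Geom. Topol. Monogr.} 4 (2002), 377--572.

\bibitem{Tho} G.~Thompson. Skew invariant theory of symplectic groups, pluri-Hodge groups and 3-manifold invariants. arXiv:0810.0195.

\bibitem{WW} K.~Wehrheim and C.~Woodward. Floer field theory for coprime rank and degree. \emph{Indiana Univ. Math. J.} 69 (2020), 2035--2088.

\end{thebibliography}
\endgroup

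\end{document}
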